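\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\ff}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\hh}{\mathcal H}
\newcommand{\aaa}{\mathcal A}
\newcommand{\bb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\dd}{\mathcal D}
\newcommand{\ee}{\mathcal E}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prb}{Problem}

\title{Exact stability in terms of diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{diversity} of a family is the least number of sets one has to delete so that the remaining sets share an element. For cross-intersecting $\aaa\subset\binom{[n]}a$ and $\bb\subset\binom{[n]}b$, we find the exact maximum of $|\bb|$, given $|\aaa|$ and a lower bound on the diversity of $\aaa$. The result holds for all $n\ge a+b$ and all lower bounds up to the point where $\aaa$ is halfway from one star to another. It sharpens and extends the stability theorem of Frankl and Kupavskii. The main tool is a sharp stability version of the Kruskal--Katona theorem around initial segments of the colex order, which also solves a problem posed by these authors.
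\end{abstract}
\maketitle

\section{Introduction and main results}

For a family $\ff$ and an element $i$, put $\ff(i):=\{F\setminus\{i\}:i\in F\in\ff\}$ and $\ff(\bar i):=\{F\in\ff:i\notin F\}$. The \emph{diversity} of $\ff\subset 2^{[n]}$ is $\gamma(\ff):=\min_{i\in[n]}|\ff(\bar i)|$. It measures how far $\ff$ is from being contained in a \emph{star}, the family of all sets of a given size through a fixed element. By the Erd\H os--Ko--Rado theorem \cite{EKR}, stars are the largest intersecting families in $\binom{[n]}k$ for $n\ge 2k$. Hilton and Milner \cite{HM}, Frankl \cite{Fra87}, and Kupavskii and Zakharov \cite{KZ} showed how the size of an intersecting family drops as its diversity grows. Kupavskii \cite{Kup} found the exact form of this trade-off for diversity up to $\binom{n-4}{k-3}$.

Two families are \emph{cross-intersecting} if each set of one meets each set of the other. Frankl and Kupavskii proved the following stability theorem for such pairs. Throughout, $\binom xj$ denotes the polynomial $x(x-1)\cdots(x-j+1)/j!$.

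\begin{thm}[\cite{FK}]\label{thmfk}
Let $n\ge a+b$, and let $u\in[3,a]$ and $v\in[3,b]$ be real. Let $\aaa\subset\binom{[n]}a$ and $\bb\subset\binom{[n]}b$ be cross-intersecting, with
\begin{equation}\label{eqsizes}
\begin{split}
|\aaa|&\ge\binom{n-1}{a-1}-\binom{n-v-1}{a-1}+\binom{n-u-1}{n-a-1},\\
|\bb|&\ge\binom{n-1}{b-1}-\binom{n-u-1}{b-1}+\binom{n-v-1}{n-b-1},
\end{split}
\end{equation}
where equality does not hold in both lines. Then some $i\in[n]$ satisfies
\begin{equation}\label{eqconcl}
|\aaa(\bar i)|<\binom{n-u-1}{n-a-1}\qquad\text{and}\qquad|\bb(\bar i)|<\binom{n-v-1}{n-b-1},
\end{equation}
and $i$ is the only element of maximum degree in each of $\aaa$ and $\bb$.
\end{thm}

The case $u=a$, $v=b$ goes back to M\"ors \cite{Mors}. Recently, Huang and Kupavskii \cite{HK} proved a structural counterpart of Theorem~\ref{thmfk}, in which the parts of $\aaa$ and $\bb$ outside a star are required to contain given subfamilies. Wen and Lv \cite{WL} obtained a version for cross $t$-intersecting families with $t\ge2$ and large $n$.

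Theorem~\ref{thmfk} is known to be sharp for the $(a-2)(b-2)$ integer pairs $(u,v)$. It concerns only sizes $|\aaa|>\binom{n-1}{a-1}-\binom{n-4}{a-1}$ and diversity thresholds up to $\binom{n-4}{a-3}$. Our main result is exact for every size and every threshold in a much larger range.

We need some notation. The \emph{$l$-shadow} $\partial^l\ff$ consists of all $l$-subsets of members of $\ff$, and $\partial\ff:=\partial^{k-1}\ff$ if $\ff$ is $k$-uniform. In the \emph{colex order}, $F$ precedes $G$ if the largest element of their symmetric difference is in $G$. Let $\cc_k(m)$ be the family of the first $m$ $k$-sets of positive integers in this order, and put
$$\partial_k^l(m):=|\partial^l\cc_k(m)|,\qquad \partial_k(m):=\partial_k^{k-1}(m).$$
Given $a,b\ge2$ and $n\ge a+b$, put $N:=\binom{n-2}{a-1}$ and $\varphi:=\partial_{n-a-1}^{b-1}$. Let
$$R:=\Big\{\binom{n-u-1}{a-u}:2\le u\le a\Big\}\cup\Big\{N-\binom{n-v-1}{a-1}:2\le v\le n-a+1\Big\},$$
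where $u,v$ are integers. The smallest element of $R$ is $1$ and the largest is $N$. For an integer $2\le\sigma\le2N$, let $D(\sigma)$ be the least $e\ge\sigma/2$ such that $e\in R$ or $\sigma-e\in R$.

\begin{thm}\label{thmmain}
Let $a,b\ge2$, $n\ge a+b$ and $2\le\sigma\le2N$. Let $\aaa\subset\binom{[n]}a$ and $\bb\subset\binom{[n]}b$ be cross-intersecting, with $|\aaa|=\binom{n-2}{a-2}+\sigma$. Then, for $e=\min\{\gamma(\aaa),D(\sigma)\}$,
\begin{equation}\label{eqmain}
|\bb|\le\binom{n-1}{b-1}+\binom{n-2}{b-1}-\varphi(e)-\varphi(\sigma-e).
\end{equation}
Conversely, for every integer $e$ with $\max\{0,\sigma-N\}\le e\le D(\sigma)$ there is such a pair with $\gamma(\aaa)=e$ and equality in \eqref{eqmain}.
\end{thm}

Any $\aaa$ of this size has $\gamma(\aaa)\ge\sigma-N$. Hence, for each integer $0\le\gamma\le D(\sigma)$, the largest $|\bb|$ under the condition $\gamma(\aaa)\ge\gamma$ equals the maximum of the right hand side of \eqref{eqmain} over $\max\{\gamma,\sigma-N\}\le e\le D(\sigma)$. The hard part of the theorem is the bound for $\gamma(\aaa)>D(\sigma)$.

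The range has a simple meaning. The symmetric difference of two stars has size $2N$, and that of $\aaa$ and the nearest star has size $N+2\gamma(\aaa)-\sigma$. Thus $\gamma(\aaa)\le\sigma/2$ says that $\aaa$ is within half of the distance between two stars from one of them. For example, if $|\aaa|=\binom{n-1}{a-1}$, then we get the exact answer for all thresholds up to $\frac12\binom{n-2}{a-1}$. This is $\frac{(n-2)(n-3)}{2(a-1)(a-2)}$ times the largest threshold in Theorem~\ref{thmfk}.

In the language of Theorem~\ref{thmfk}, the condition $u,v\ge3$ can be dropped as soon as one of the two parameters is an integer.

\begin{thm}\label{thmrange}
Let $a,b\ge2$ and $n\ge a+b$. Let $u\in[1,a]$ and $v\in[1,b]$ be real, and assume that one of them is an integer or that both are at least $3$. If cross-intersecting $\aaa\subset\binom{[n]}a$ and $\bb\subset\binom{[n]}b$ satisfy \eqref{eqsizes}, with at least one strict inequality, then \eqref{eqconcl} holds for some $i$. If $u,v\ge2$, then $i$ is the only element of maximum degree in each family.
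\end{thm}

Some assumption on $u,v$ is necessary, since the statement fails whenever $2<u,v<3$. Indeed, take $a=b=3$, $n$ large and $\aaa=\bb=\{A:|A\cap[3]|\ge2\}$. This family has size $3n-8$ and diversity $n-3$. The bounds in \eqref{eqsizes} are $vn+o(n)$ and $un+o(n)$, and those in \eqref{eqconcl} are $o(n)$.

Both theorems come from a stability result for the Kruskal--Katona theorem. Keevash \cite{Kee}, Keevash and Long \cite{KL}, and Frankl and Kupavskii \cite{FK} proved such results in terms of the distance to a complete $k$-graph. We measure the distance to a more general initial segment. Let
\begin{equation}\label{eqt}
t=\binom{n_k}k+\dots+\binom{n_{r+2}}{r+2}+\binom n{r+1},\qquad n_k>\dots>n_{r+2}>n>r,\quad k>r\ge1.
\end{equation}
For $k=r+1$ this reads $t=\binom nk$. F\"uredi and Griggs \cite{FG} and M\"ors \cite{Mors} showed that for these sizes the initial segment is the only family with minimum shadow, up to isomorphism. See \cite{SV} for the other sizes. For a finite $k$-uniform family $\ff$ on an arbitrary ground set, put
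$$\gamma_t(\ff):=\min\big\{|\ff\setminus\cc|:\cc\text{ is an isomorphic copy of }\cc_k(t)\big\}.$$

\begin{thm}\label{thmcolex}
Let $t$ be as in \eqref{eqt}, and let $r\le x\le n-1$ and $0\le m\le t$ be integers. If $k>r+1$, assume also that $m\ge t-\binom{n-2}{r-1}$. Then every $k$-uniform family $\ff$ with $|\ff|\ge m+\binom xr$ and $\gamma_t(\ff)\ge\binom xr$ satisfies
$$|\partial\ff|\ge\partial_k(m)+\binom x{r-1}.$$
\end{thm}

The bound is attained whenever $x\le n-2$ and $m\ge t-\binom{n-1}r+\binom xr$, and the extra assumption for $k>r+1$ cannot be relaxed in general; see Section~\ref{secsharp}. For $t=\binom nk$ and $x=k-1$ the condition on $\gamma_t$ says that $\ff$ covers more than $n$ points, which is the situation studied in \cite{Mors}.

The next theorem was proved for $t=\binom nk$ in \cite{FK}, where its extension to other initial segments is posed as Problem~2.\footnote{As printed there, the problem includes the two correction terms in the length of the segment to which $\ff$ is compared. We use the length $t$, as the theorem of \cite{FK} for $t=\binom nk$ does. Otherwise $\ff=\cc_k(t)$, $x=r\ge3$, $y=n-r$ would be a counterexample. Also, unlike \cite{FK}, we do not replace $\binom y{n-r}$ by $0$ when $n-r-1<y<n-r$.}

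\begin{thm}\label{thmreal}
Let $t$ be as in \eqref{eqt}, and let $x\in[r,n-3]$ and $y\in[n-r-1,n-3]$ be real. If $\ff$ is $k$-uniform, $|\ff|\ge t-\binom y{n-r-1}+\binom xr$ and $\gamma_t(\ff)\ge\binom xr$, then
$$|\partial\ff|\ge\partial_k(t)-\binom y{n-r}+\binom x{r-1}.$$
\end{thm}

We take one idea from \cite{KZ,KL,FK}: the distance of a counterexample from the extremal family avoids a whole interval, and so a shift that brings it close must move many sets. Those papers go on to compress the family further. Here we use a single shift. If it moves many sets, then deleting the element of maximum degree leaves a family with small shadow, to which induction applies.

Section~\ref{sectools} collects the facts about shadows that we need. Theorems~\ref{thmcolex} and~\ref{thmreal} are proved in Sections~\ref{seccolex} and~\ref{secreal}, and Theorems~\ref{thmmain} and~\ref{thmrange} in Section~\ref{seccross}. Section~\ref{secopen} describes what remains open.

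\section{Shadows and initial segments}\label{sectools}

Each integer $m\ge1$ has a unique \emph{$k$-cascade} $m=\sum_{i=s}^k\binom{n_i}i$ with $n_k>\dots>n_s\ge s\ge1$. The shadow of $\cc_k(m)$ is again an initial segment, of size $\partial_k(m)=\sum_{i=s}^k\binom{n_i}{i-1}$. We use the following two theorems, the first one often without mention.

\begin{thm}[Kruskal \cite{Kr}, Katona \cite{Ka}, Lov\'asz \cite{Lov}]\label{thmkk}
If $\ff$ is $k$-uniform and $0\le l\le k$, then $|\partial^l\ff|\ge\partial_k^l(|\ff|)$. If $m\ge\binom xk$ for a real $x\ge k$, then $\partial_k^l(m)\ge\binom xl$.
\end{thm}

\begin{thm}[\cite{FG}; for (ii) also \cite{Mors}]\label{thmfg}
Let $\ff$ be a family of $m\ge1$ $k$-sets with $|\partial\ff|=\partial_k(m)$.
\begin{itemize}
\item[(i)] We have $|\partial^l\ff|=\partial_k^l(m)$ for all $1\le l<k$.
\item[(ii)] If the $k$-cascade of $m$ has fewer than $k$ terms, then $\ff$ is a copy of $\cc_k(m)$.
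\end{itemize}
\end{thm}

For distinct elements $z,j$, the \emph{shift} $S_{zj}$ replaces each $F\in\ff$ with $j\in F$, $z\notin F$ by $(F\setminus\{j\})\cup\{z\}$, unless the latter set is already in $\ff$. It preserves the size, and $\partial S_{zj}(\ff)\subset S_{zj}(\partial\ff)$; see \cite{Fra84}.

For integers $x\ge k\ge1$, $0\le\alpha\le\binom xk$ and $0\le\lambda\le\binom x{k-1}$ we have
\begin{equation}\label{eqdual}
\partial_k\Big(\binom xk-\alpha\Big)\le\binom x{k-1}-\lambda\quad\Longleftrightarrow\quad\partial_{x-k+1}(\lambda)\le\alpha.
\end{equation}
Indeed, both sides say that there are $\lambda$ members of $\binom{[x]}{k-1}$ that have at most $\alpha$ supersets in $\binom{[x]}k$ altogether. To see this for the right hand side, pass to complements.

The inequalities in the next lemma are standard in this area; for (iii) see, e.g., \cite{EW}. The gluing argument in the proof is a variant of the one in \cite[Lemma~3.1]{KL}.

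\begin{lem}\label{lemnum}
Let $p,q\ge0$ be integers.
\begin{itemize}
\item[(i)] $\partial_k(p+q)\le\partial_k(p)+\partial_k(q)$, and the inequality is strict if $p,q\ge1$.
\item[(ii)] Let $x\ge k$ be an integer. If $p,q\ge\binom xk$, or if $p,q\le\binom xk\le p+q$, then
$$\partial_k(p)+\partial_k(q)\ge\binom x{k-1}+\partial_k\Big(p+q-\binom xk\Big).$$
\item[(iii)] If $k\ge2$, then $\partial_k(p+q)\le\max\{\partial_k(p),q\}+\partial_{k-1}(q)$.
\item[(iv)] Let $k\ge2$. If $m_1$ members of $\cc_k(m)$ contain $1$ and $m_0$ do not, then
$$\partial_k(m)=m_1+\partial_{k-1}(m_1)\qquad\text{and}\qquad m_1\le\partial_k(m_0+1).$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $p,q\ge1$. Take copies of $\cc_k(p)$ and $\cc_k(q)$ whose ground sets meet in a single $(k-1)$-set lying in both shadows, and apply Theorem~\ref{thmkk} to their union.

(ii) In the first case argue in the same way, with the ground sets meeting exactly in $[x]$. The second case is trivial for $x=k$, so let $l:=x-k+1\ge2$. Put $\alpha:=2\binom xk-p-q$ and $\lambda:=2\binom x{k-1}-\partial_k(p)-\partial_k(q)$. Applying \eqref{eqdual} to $p$ and to $q$ and using (i), we get $\partial_l(\lambda)\le\alpha\le\binom x{l-1}$. Hence $\lambda\le\binom xl=\binom x{k-1}$, and the reverse implication in \eqref{eqdual} gives the claim.

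(iii) The right hand side is the size of the shadow of $\cc_k(p)\cup\{S\cup\{z\}:S\in\cc_{k-1}(q)\}$, where $z$ is a new element.

(iv) Let $\cc=\cc_k(m)$. Both $\cc(1)$ and $\cc(\bar1)$ are initial segments on $\{2,3,\dots\}$, and $\partial(\cc(\bar1))\subset\cc(1)$. This gives the equality. Let $S\in\cc(1)$, and let $i$ be the least element of $\{2,3,\dots\}\setminus S$. The first set after $S\cup\{1\}$ that avoids $1$ is $S\cup\{i\}$. Thus $S$ is in the shadow of the first $m_0+1$ sets avoiding $1$.
\end{proof}

Part (iii) of the following lemma is the usual local estimate, cf.\ \cite[Lemma~3.2]{KL}.

\begin{lem}\label{lemloc}
Let $t$ be as in \eqref{eqt}, and put $W:=\binom{n-1}r$.
\begin{itemize}
\item[(i)] $\partial_k(t+e)=\partial_k(t)+\partial_r(e)$ for $0\le e\le\binom nr$.
\item[(ii)] $\partial_k(m+W)\ge\partial_k(m)+\binom{n-1}{r-1}$ for $t-W\le m\le t$. If $k=r+1$, then this holds for all $0\le m\le t$.
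\item[(iii)] If $\ff$ is $k$-uniform, $\cc$ is a copy of $\cc_k(t)$ and $e=|\ff\setminus\cc|$, then
$$|\partial\ff\cap\partial\cc|\ge\partial_k(|\ff|-e),\qquad|\partial\ff\setminus\partial\cc|\ge\partial_r\big(\min\big\{e,\tbinom nr\big\}\big).$$
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from the cascade formula. If $n\ge r+2$, then $t-W$ has the form \eqref{eqt} with $n-1$ in place of $n$, and so
\begin{equation}\label{eqbelow}
\partial_k(t-W+g)=\partial_k(t-W)+\partial_r(g)\qquad\text{for }0\le g\le W.
\end{equation}
In this case both sides of (ii) for $m=t-W+g$ equal $\partial_k(t-W)+\partial_r(W)+\partial_r(g)$. If $n=r+1$, then $W=1$, and the $t$-th and $(t+1)$-th sets add $r+1$ and $r$ sets to the shadow, which is enough. If $k=r+1$ and $m<t-W$, apply Lemma~\ref{lemnum}(ii) with $x=n$, $p=m+W$ and $q=\binom{n-1}k$. For (iii), apply Theorem~\ref{thmkk} to $\ff\cap\cc$ and to $\ff\cup\cc$, and use (i).
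\end{proof}

\section{Distance to an initial segment. Proof of Theorem~\ref{thmcolex}}\label{seccolex}

We use induction on $n+x$, for all $k$, $r$ and $t$ simultaneously. Put
$$W:=\binom{n-1}r,\qquad d:=\binom xr,\qquad d':=\binom x{r-1}.$$

\subsection{Reductions}
If $x=n-1$, then the theorem follows from Lemma~\ref{lemloc}(ii). So let $x\le n-2$. In particular, $n\ge r+2$ and \eqref{eqbelow} holds.

Suppose that $r=1$. It suffices to show that $|\partial\ff|>\partial_k(t)$. If $k=2$, this holds because $\gamma_t(\ff)>0$ forces $\ff$ to cover more than $n$ points. If $k>2$, then $m\ge t-1$ and so $|\ff|\ge t$. We use Lemma~\ref{lemloc}(i) if $|\ff|>t$, and Theorem~\ref{thmfg}(ii) if $|\ff|=t$.

From now on $r\ge2$. Put $d_i:=\binom{x-1}{r-i}$ for $i=0,1,2$, so that
$$d=d_0+d_1,\qquad d'=d_1+d_2,\qquad d+d'=\binom{x+1}r\le W.$$
If $|\ff|\ge t+d$, then Lemma~\ref{lemloc}(i) suffices. Increasing $m$, we may therefore assume that $|\ff|=m+d$ and $m<t$. Write $m=t-W+g$.

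We may assume that $g\ge d$. For $k>r+1$ this is automatic, since then $g\ge\binom{n-2}r$. Let $k=r+1$. If $g\le0$, we apply induction with $\binom{n-1}k$ in place of $t$. If $0<g<d$, then $x>r$, and induction with $x-1$ and $m+d_1\le t$ in place of $x$ and $m$ gives
$$|\partial\ff|\ge\partial_k(m+d_1)+d_1=\partial_k(m)+\partial_r(g+d_1)-\partial_r(g)+d_1\ge\partial_k(m)+d_2+d_1.$$
The last step is Lemma~\ref{lemloc}(ii) for the one-term cascade $\binom xr$.

Thus $d\le g<W$. Suppose that there is a family $\ff$ with
\begin{equation}\label{eqcounter}
|\ff|=m+d,\qquad\gamma_t(\ff)\ge d,\qquad|\partial\ff|<\partial_k(m)+d'.
\end{equation}
Among all such families choose one whose maximum degree is largest, and put $\G:=\partial\ff$.

\begin{lem}\label{lemgap}
For every copy $\cc$ of $\cc_k(t)$, the number $e=|\ff\setminus\cc|$ satisfies $e>g$ and $e\ge d+d_1$.
\end{lem}

\begin{proof}
Suppose not. Then $d\le e\le\min\{W,g+d\}$. By Lemma~\ref{lemloc}(iii) and \eqref{eqbelow},
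$$|\G|\ge\partial_k(m)-\partial_r(g)+\partial_r(g+d-e)+\partial_r(e).$$
To contradict \eqref{eqcounter}, it is enough to show that
\begin{equation}\label{eqgap}
\partial_r(e)+\partial_r(g+d-e)\ge d'+\partial_r(g).
\end{equation}
For $e\le g$ this is the first case of Lemma~\ref{lemnum}(ii). Otherwise $g=d+w$ and $e=d+c$ with $0\le w<c<d_1$. In particular $x>r$, and $g+d-e=d_0+(d_1+w-c)$. By Lemma~\ref{lemloc}(i) and the second case of Lemma~\ref{lemnum}(ii), the left hand side of \eqref{eqgap} equals
\[d'+\partial_{r-1}(c)+d_1+\partial_{r-1}(d_1+w-c)\ge d'+d_1+d_2+\partial_{r-1}(w)=d'+\partial_r(g).\qedhere\]
\end{proof}

\subsection{The induction step}
Split $m=m_0+m_1$ and $t=t_0+t_1$ as in Lemma~\ref{lemnum}(iv). With $n_{r+1}:=n$ we have
$$t_0=\sum_{i=r+1}^k\binom{n_i-1}i,\qquad t_1=\sum_{i=r+1}^k\binom{n_i-1}{i-1}=\partial_k(t_0).$$
These numbers have the form \eqref{eqt}, with $(k,r,n)$ replaced by $(k,r,n-1)$ and $(k-1,r-1,n-1)$. Let $T:=\{n_i+1:r+2\le i\le k\}$. The last $\binom{n-2}{r-1}$ members of $\cc_k(t)$ are the sets $S\cup\{n-1,n\}\cup T$ with $S\in\binom{[n-2]}{r-1}$. The very last one avoids $1$, so $m_0<t_0$. Also, if $k>r+1$, then $m_0\ge t_0-\binom{n-3}{r-1}$ and $m_1\ge t_1-\binom{n-3}{r-2}$. Hence the induction hypothesis may be used for $t_1$ with $m_1$, and for $t_0$ with any integer in $[m_0,t_0]$, in the role of $m$.

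Let $z$ be an element of maximum degree in $\ff$, and put $f_0:=|\ff(\bar z)|$ and $f_1:=|\ff(z)|$. Note that
\begin{equation}\label{eqsplit}
\G(\bar z)=\partial(\ff(\bar z))\cup\ff(z),\qquad\G(z)=\partial(\ff(z)).
\end{equation}
Below, $\dd$ always denotes a copy of $\cc_k(t_0)$ that does not use $z$. Given $\dd$, put
$$\widehat\dd:=\dd\cup\{S\cup\{z\}:S\in\partial\dd\},\qquad e_0:=|\ff(\bar z)\setminus\dd|,\qquad e_1:=|\ff(z)\setminus\partial\dd|.$$
Then $\widehat\dd$ is a copy of $\cc_k(t)$ and $|\ff\setminus\widehat\dd|=e_0+e_1$. The minima of $e_0$ and $e_1$ over all $\dd$ are $\gamma_{t_0}(\ff(\bar z))$ and $\gamma_{t_1}(\ff(z))$, respectively.

\medskip
{\sc Case 1.} $\partial(\ff(\bar z))\subset\ff(z)$. Here we follow the pattern of Frankl's proof \cite{Fra84} of the Kruskal--Katona theorem.

Every $\dd$ has $e_1\ge d_1$. Indeed, if $e_0\le d$, this follows from Lemma~\ref{lemgap}. If $e_0>d$, then $e_1\ge|\partial(\ff(\bar z))\setminus\partial\dd|\ge d'$ by Lemma~\ref{lemloc}(iii). If we had $f_1\ge m_1+d_1$, then \eqref{eqsplit} and induction for $\ff(z)$, with $x-1$, would give
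$$|\G|\ge m_1+d_1+\partial_{k-1}(m_1)+d_2=\partial_k(m)+d'.$$
Therefore
\begin{equation}\label{eqf1}
f_1<m_1+d_1,\qquad f_0\ge m_0+1+d_0.
\end{equation}
If some $\dd$ had $e_0\le d_0$, then $f_1\ge\partial_k(f_0-e_0)+e_1\ge m_1+d_1$ by Lemma~\ref{lemnum}(iv), contrary to \eqref{eqf1}. So $\gamma_{t_0}(\ff(\bar z))>d_0$.

If $x>r$, then induction for $\ff(\bar z)$, with $x-1$ and $m_0+1$, gives $f_1\ge\partial_k(m_0+1)+d_1\ge m_1+d_1$. This again contradicts \eqref{eqf1}.

If $x=r$, then $d_0=0$, $d_1=1$, and
$$\partial_k(m_0+1)\le|\partial(\ff(\bar z))|\le f_1\le m_1\le\partial_k(m_0+1).$$
So $f_1=m_1$, $f_0=m_0+1$, and $\ff(\bar z)$ has minimum shadow. Induction for $\ff(\bar z)$, with $x$ and $m_0$, shows that $\partial_k(m_0+1)-\partial_k(m_0)\ge r\ge2$. This difference would be at most $1$ if the $k$-cascade of $m_0+1$ had $k$ terms. By Theorem~\ref{thmfg}(ii), $\ff(\bar z)$ is a copy of $\cc_k(m_0+1)$. This contradicts $\gamma_{t_0}(\ff(\bar z))>0$.

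\medskip
{\sc Case 2.} $\partial(\ff(\bar z))\not\subset\ff(z)$. Then $\ff':=S_{zj}(\ff)$ differs from $\ff$ for some $j$. Put $\G':=S_{zj}(\G)\supset\partial\ff'$. The maximum degree of $\ff'$ exceeds that of $\ff$, so $\ff'$ does not satisfy \eqref{eqcounter}. Hence there is a copy $\cc$ of $\cc_k(t)$ with $|\ff'\setminus\cc|<d$. Then $|\ff'\cap\cc|>m$, and so $|\G'\setminus\partial\cc|\le|\G|-\partial_k(m)<d'$.

On the other hand, Lemmas~\ref{lemgap} and~\ref{lemloc} give
$$|\ff\setminus\cc|\ge d+d_1,\qquad|\G\setminus\partial\cc|\ge\partial_r(d+d_1)=d'+d_2.$$
Thus the shift moves more than $d_1$ members of $\ff$ and more than $d_2$ members of $\G$. That is, $|\ff'(z)|>f_1+d_1$ and $|\G'(\bar z)|<|\G(\bar z)|-d_2$. Since $\ff'(z)\subset\G'(\bar z)$, we obtain the key inequality
\begin{equation}\label{eqkey}
|\G(\bar z)|>f_1+d'.
\end{equation}

The elements $1$ and $2$ play the same role in $\cc_k(t)$, so some $y\ne z$ has $|\cc(\bar y)|=t_0$. The shift does not increase the degree of $y$, and $z$ has maximum degree in $\ff$. Hence
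$$f_0\le|\ff(\bar y)|\le|\ff'(\bar y)|<t_0+d.$$
By \eqref{eqcounter}, \eqref{eqsplit} and \eqref{eqkey} we have $f_1+\partial_{k-1}(f_1)<\partial_k(m)$, and so $f_1<m_1$ by Lemma~\ref{lemnum}(iv). Therefore $m':=f_0-d=m-f_1$ satisfies $m_0<m'<t_0$. Moreover, $\partial_k(m')\ge m_1>f_1$, so Lemma~\ref{lemnum}(iii) gives $\partial_k(m)\le\partial_k(m')+\partial_{k-1}(f_1)$. It follows that
\begin{equation}\label{eqdel}
|\partial(\ff(\bar z))|\le|\G(\bar z)|\le|\G|-\partial_{k-1}(f_1)<\partial_k(m')+d'.
\end{equation}

For $x=n-2$ this contradicts Lemma~\ref{lemloc}(ii), applied to $t_0$. So $x\le n-3$. By \eqref{eqdel} and induction for $\ff(\bar z)$, with $x$ and $m'$, there is a $\dd$ with $e_0<d$. For this $\dd$ we have $|\G(\bar z)\cap\partial\dd|\ge\partial_k(f_0-e_0)\ge\partial_k(m')$, and \eqref{eqdel} gives
\begin{equation}\label{eqe1}
e_1\le|\G(\bar z)\setminus\partial\dd|<d'.
\end{equation}
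Hence $e_0+e_1<M:=d+d'=\binom{x+1}r\le\binom{n-2}r$. If $k>r+1$, then $g\ge\binom{n-2}r$, and this contradicts Lemma~\ref{lemgap}.

It remains to treat $k=r+1$. We first show that $f_1\ge M$. Now $\cc=\binom Xk$ for an $n$-set $X$. Each member of $\ff'\cap\cc$ comes from a member of $\ff$ contained in $X\cup\{j\}$. Summing the degrees over this set, we get
$$(n+1)f_1\ge k(m+1)\ge k\binom{n-1}k+k(d+1)\ge(n-1)M+k(d+1).$$
So it is enough to check that $k\big(\binom x{k-1}+1\big)\ge2\binom{x+1}{k-1}$ for $x\ge k-1$. This is an equality for $x=k-1$. When $x$ grows by one, the two sides grow by $k\binom x{k-2}$ and $\frac{2(x+1)}{x-k+3}\binom x{k-2}$, and $\frac{2(x+1)}{x-k+3}\le k$. Thus $f_1\ge M$, and so $f_1-e_1\ge d$.

Split $\G$ into the sets outside $\partial\widehat\dd$, the sets of $\partial\widehat\dd$ that contain $z$, and those that avoid $z$. For the last part we have $|\G(\bar z)\cap\partial\dd|>f_1$ by \eqref{eqkey} and \eqref{eqe1}. Hence
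$$|\G|\ge\partial_r(e_0+e_1)+\partial_r(f_1-e_1)+\max\{\partial_k(f_0-e_0),f_1\}.$$
Both $e_0+e_1$ and $f_1-e_1$ are at least $d$. Put $q:=f_1+e_0-d<f_1$. By Lemma~\ref{lemnum}(ii) and (iii),
$$|\G|\ge d'+\partial_{k-1}(q)+\max\{\partial_k(f_0-e_0),q\}\ge d'+\partial_k(f_0-e_0+q)=d'+\partial_k(m).$$
This contradicts \eqref{eqcounter} and proves Theorem~\ref{thmcolex}.\qed

\subsection{Sharpness}\label{secsharp}
Let $x\le n-2$ and $t-W+d\le m\le t$. With $T$ as above, consider
$$\ff:=\cc_k(m)\cup\Big\{S\cup\{n+1\}\cup T:S\in\binom{[x]}r\Big\}.$$
The $d$ added sets lie outside $\cc_k(t)$. If in one of them we replace an element of $\{n+1\}\cup T$ by $n-1$, we get a member of $\cc_k(t-W)$. Hence $|\partial\ff|=\partial_k(m)+d'$. Let $\cc$ be a copy of $\cc_k(t)$ with $p:=|\cc_k(t)\setminus\cc|>0$. If $p<W$, then Lemma~\ref{lemloc}(iii) for the family $\cc_k(t)$ and \eqref{eqbelow} give $\partial_r(W)\ge\partial_r(W-p)+\partial_r(p)$, contrary to Lemma~\ref{lemnum}(i). So $|\ff\setminus\cc|\ge W-(t-m)\ge d$, and $\gamma_t(\ff)=d$.

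Next, let $k=3$, $r=x=1$, $n\ge4$ and $t=\binom{n+2}3+\binom n2$. The theorem requires $m\ge t-1$, and it fails for $m=t-2$. Indeed, let $\ff$ consist of the triples in $[n+3]$ that contain neither $\{1,2\}$ nor $\{3,4\}$. Then $|\ff|=t-1$ and $|\partial\ff|=\partial_3(t)=\partial_3(t-2)$. However, $\gamma_t(\ff)\ge1$, because the two pairs of $[n+3]$ missing from $\partial\cc_3(t)$ intersect.

\section{Real parameters. Proof of Theorem~\ref{thmreal}}\label{secreal}

Put $l:=n-r-1$. The ranges of $x$ and $y$ are non-empty, so $l,r\ge2$. Define increasing functions $P,Q$ on $[1,\infty)$ by
$$P\Big(\binom wr\Big)=\binom w{r-1}\quad(w\ge r),\qquad Q\Big(\binom wl\Big)=\binom w{l+1}\quad(w\ge l).$$
For $w\ge j\ge1$, the derivative of $\binom w{j+1}$ with respect to $\binom wj$ equals
$$\frac1{j+1}\Big(w-j+\Big(\sum_{i=0}^{j-1}\frac1{w-i}\Big)^{-1}\Big),$$
which increases with $w$. Hence $Q$ is convex and $P$ is concave. The chords of $P$ and $Q$ between $w=n-3$ and $w=n-2$ have the same slope $\tau:=\binom{n-3}{r-2}/\binom{n-3}{r-1}$; a weight of this kind is also used in \cite{FK}. Put $\alpha:=\binom xr$ and $\beta:=\binom yl\le\binom{n-3}l$. We conclude that
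\begin{equation}\label{eqslope}
P(\alpha+\delta)-P(\alpha)\ge\tau\delta\ge Q(\beta+\delta)-Q(\beta)
\end{equation}
whenever $\delta\ge0$, $\alpha+\delta\le\binom{n-3}r$ and $\beta+\delta\le\binom{n-2}l=\binom{n-2}{r-1}$.

Let $e:=\min\{\gamma_t(\ff),\binom{\lceil x\rceil}r\}$ and $\delta:=e-\alpha$. Since $0\le\delta\le\binom{n-3}{r-1}$ and $\beta\le\binom{n-3}{r-2}$, the conditions for \eqref{eqslope} hold. Put $m:=\lceil t-\beta-\delta\rceil$. Then $t-\binom{n-2}{r-1}\le m\le t$ and $|\ff|\ge m+e$. We have
$$|\partial\ff|\ge\partial_k(m)+\partial_r(e),$$
by Lemma~\ref{lemloc}(iii) if $e=\gamma_t(\ff)$, and by Theorem~\ref{thmcolex} otherwise.

Theorem~\ref{thmkk} gives $\partial_r(e)\ge P(\alpha+\delta)$. By \eqref{eqbelow}, the number $\lambda:=\partial_k(t)-\partial_k(m)$ equals $\binom{n-1}{r-1}-\partial_r\big(\binom{n-1}r-(t-m)\big)$. So \eqref{eqdual} gives $\partial_{l+1}(\lambda)\le t-m\le\beta+\delta$, and Theorem~\ref{thmkk} gives $\lambda\le Q(\beta+\delta)$. Using \eqref{eqslope}, we get
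$$|\partial\ff|\ge\partial_k(t)-Q(\beta+\delta)+P(\alpha+\delta)\ge\partial_k(t)-Q(\beta)+P(\alpha),$$
as required.\qed

\section{Cross-intersecting pairs. Proofs of Theorems~\ref{thmmain} and~\ref{thmrange}}\label{seccross}

In this section $[n]$ is again the ground set. For $\ff\subset\binom{[n]}k$, let $\delta(\ff):=\min_{i\in[n]}|\ff(i)|$ be the minimum degree. It equals $\gamma_t(\ff)$ for $t=\binom{n-1}k$.

Given $\aaa\subset\binom{[n]}a$, put $k:=n-a$ and $\ff:=\{[n]\setminus A:A\in\aaa\}$. Then $\gamma(\aaa)=\delta(\ff)$, and the largest family of $b$-sets that is cross-intersecting with $\aaa$ is $\binom{[n]}b\setminus\partial^b\ff$. So we have to bound $|\partial^b\ff|$ from below.

\begin{prop}\label{propdeg}
Let $2\le b\le k\le n-2$, and let $e\ge0$ and $0\le m\le\binom{n-1}k$ be integers. Let $\ff\subset\binom{[n]}k$ satisfy $|\ff|\ge m+e$ and $\delta(\ff)\ge e$. Then
$$|\partial^b\ff|\ge\partial_k^b(m)+\partial_{k-1}^{b-1}(e)$$
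in each of the following cases:
\begin{itemize}
\item[(i)] $e=\delta(\ff)$;
\item[(ii)] $e=\binom x{k-1}$ for an integer $k-1\le x\le n-2$;
\item[(iii)] $m=\binom{n-1}k-\binom y{n-k-1}$ for an integer $0\le y\le n-2$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), apply Theorem~\ref{thmkk} to $\ff(\bar i)$ and $\ff(i)$, where $i$ has minimum degree.

We have $\delta(\partial\ff)\ge\partial_{k-1}(e)$. In case (ii), $\partial_{k-1}(e)=\binom x{k-2}$. In case (iii), $\cc_k(m)$ consists of the $k$-subsets of $[n-1]$ that do not contain $[y+1,n-1]$, so $\partial_k(m)=\binom{n-1}{k-1}-\binom y{n-k}$. Thus (ii) and (iii) pass to the next level, and it is enough to treat $b=k-1$ and iterate. Then (ii) is a special case of Theorem~\ref{thmcolex}.

We derive (iii) by duality. Put $l:=n-k+1$. If $e=0$ or $y<l-2$, then Theorem~\ref{thmkk} and Lemma~\ref{lemloc}(i) suffice. Otherwise, suppose that $|\partial\ff|<\partial_k(m)+\partial_{k-1}(e)$. Let $\hh\subset\binom{[n]}l$ consist of the complements of the $(k-1)$-sets outside $\partial\ff$. Then
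$$|\hh|\ge m^*+\binom y{l-1},\qquad\text{where}\quad m^*:=\binom{n-1}{k-2}-\partial_{k-1}(e)+1,$$
and $1\le m^*\le\binom{n-1}l$. By \eqref{eqdual}, used for $(k-1)$-subsets of $[n-1]$ with $\lambda=m^*$,
\begin{equation}\label{eqmstar}
\partial_l(m^*)>\binom{n-1}{k-1}-e.
\end{equation}
No member of $\partial\hh$ is the complement of a member of $\ff$. Hence
$$|\partial\hh|\le\binom nk-m-e=\binom{n-1}{k-1}-e+\binom y{l-2}<\partial_l(m^*)+\binom y{l-2}.$$

We claim that $|\hh(\bar i)|\ge m^*$ for some $i\in[n]$. If $y\ge l-1$, then Theorem~\ref{thmcolex} with $t=\binom{n-1}l$ shows that $\delta(\hh)<\binom y{l-1}$, and the claim follows. If $y=l-2$, then any $m^*$ members of $\hh$ form a family with minimum shadow. By Theorem~\ref{thmfg}(i) they cover $\partial_l^1(m^*)\le n-1$ points, and the claim follows again.

By \eqref{eqmstar}, more than $\binom{n-1}{k-1}-e$ members of $\partial\hh$ avoid $i$. Their complements are $k$-sets through $i$ that are not in $\ff$. So $|\ff(i)|<e$, a contradiction.
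\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}
We have $N=\binom{n-2}{k-1}$, $\varphi=\partial_{k-1}^{b-1}$ and $|\ff|=\binom{n-2}k+\sigma$. Also, $\partial_k^b\big(\binom{n-2}k+g\big)=\binom{n-2}b+\varphi(g)$ for $0\le g\le N$. The bound \eqref{eqmain} follows from
\begin{equation}\label{eqshadow}
|\partial^b\ff|\ge\binom{n-2}b+\varphi(\sigma-e)+\varphi(e).
\end{equation}
Put $D:=D(\sigma)$. Since $1,N\in R$, we have $1\le\sigma-D\le D\le N$.

If $\delta(\ff)\le D$, then \eqref{eqshadow} is Proposition~\ref{propdeg}(i). Let $\delta(\ff)>D$. The right hand side of \eqref{eqshadow} is the same for $e=D$ and $e=\sigma-D$, so we may prove it for either value. One of these two numbers, say $\rho$, lies in $R$. If $\rho=\binom{n-u-1}{a-u}=\binom{n-u-1}{k-1}$, apply Proposition~\ref{propdeg}(ii) with $e=\rho$ and $m=|\ff|-e$. If $\rho=N-\binom{n-v-1}{a-1}$, apply Proposition~\ref{propdeg}(iii) with $e=\sigma-\rho$ and $m=|\ff|-e=\binom{n-1}k-\binom{n-v-1}{n-k-1}$. This proves \eqref{eqmain}.

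We turn to the constructions. Let $\max\{0,\sigma-N\}\le e\le D$, and put $g:=\sigma-e\in[0,N]$. Take
$$\ff:=\ff_0\cup\{S\cup\{n\}:S\in\ee\},\qquad\ff_0:=\cc_k\Big(\binom{n-2}k+g\Big),$$
where $\ee$ is a copy of $\cc_{k-1}(e)$ on an $(n-2)$-element set $Z\subset[n-1]$. If $\ee\subset\partial\ff_0$, then \eqref{eqshadow} holds with equality. The element $n$ has degree $e$, and we must make sure that no degree is smaller. For $i\in Z$ at most $\binom{n-3}{k-1}$ members of $\ee$ avoid $i$. Therefore
\begin{equation}\label{eqdegree}
i\in Z\ \text{ and }\ |\ff_0(i)|\ge\binom{n-3}{k-1}\quad\Longrightarrow\quad|\ff(i)|\ge e.
\end{equation}
This covers all $i\in Z\cap[n-2]$.

If $e\le g$, take $Z=[n-2]$ and $\ee=\cc_{k-1}(e)$. Then $\ee\subset\partial\ff_0$, and the remaining element $n-1$ has degree $g\ge e$.

Let $e>g$. By the definition of $D$, no element of $R$ lies strictly between $g$ and $e$. So $\rho\le g<e\le\rho'$ for two consecutive elements $\rho,\rho'$ of $R$. With $p$ as specified below, put $Z=[n-1]\setminus\{p\}$, and obtain $\ee$ from $\cc_{k-1}(e)$ by renaming $p$ as $n-1$. We have to check that $\ee\subset\partial\ff_0$ and that $p$ and $n-1$ have degree at least $e$.

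\medskip
{\sc Case 1.} $\rho=\binom{p-1}{k-1}$ and $\rho'=\binom p{k-1}$, where $k\le p\le n-3$. The members of $\ee$ lie in $[p-1]\cup\{n-1\}$, and all $k$-subsets of this set are in $\ff_0$, since $g\ge\rho$. Thus $\ee\subset\partial\ff_0$. The degree of $p$ is at least $\binom{n-3}{k-1}\ge e$, and the degree of $n-1$ is $g+e-\rho\ge e$.

\medskip
{\sc Case 2.} $\rho=N-\binom p{a-1}$ and $\rho'=N-\binom{p-1}{a-1}$, where $a-1\le p\le n-3$. As $g\ge\rho$, the family $\ff_0$ includes every $k$-subset of $[n-1]$ that does not contain $[p+1,n-1]$. As $e\le\rho'$, no member of $\cc_{k-1}(e)$ contains $[p,n-2]$, and so no member of $\ee$ contains $[p+1,n-1]$. Hence $S\cup\{p\}\in\ff_0$ for all $S\in\ee$. This shows that $\ee\subset\partial\ff_0$ and that $p$ has degree at least $e$. Finally, $|\ff_0(n-1)|=g\ge\rho\ge\binom{n-3}{k-1}$, so \eqref{eqdegree} applies to $n-1$.\qed

\subsection{Proof of Theorem~\ref{thmrange}}
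By symmetry, let the inequality for $\bb$ in \eqref{eqsizes} be strict. Put $x:=n-u-1$ and $y:=n-v-1$, so that $|\ff|\ge\binom{n-1}k-\binom y{a-1}+\binom x{k-1}$. We use the following fact.

\smallskip
$(*)$ \emph{If $\ff_0$ contains all but at most $\binom y{a-1}$ of the $k$-subsets of an $(n-1)$-set, then $\partial^b\ff_0$ contains all but at most $\binom y{n-b-1}$ of its $b$-subsets. The same holds with ``fewer than'' in both places.}
\smallskip

Indeed, take the complements of the missing $b$-sets. Their $(a-1)$-shadow consists of complements of missing $k$-sets, and so $(*)$ follows from Theorem~\ref{thmkk}.

Suppose that $\delta(\ff)\ge\binom x{k-1}$. We show that
\begin{equation}\label{eqlast}
|\partial^b\ff|\ge\binom{n-1}b-\binom y{n-b-1}+\binom x{b-1}.
\end{equation}
If $u,v\ge3$, apply Theorem~\ref{thmreal} with $t=\binom{n-1}j$ to $\partial^j\ff$, for $j=k,k-1,\dots,b+1$ in turn. This is possible since $\delta(\partial^j\ff)\ge\binom x{j-1}$. If $u$ or $v$ is an integer, put $e:=\lceil\binom x{k-1}\rceil$ and $m:=\lceil\binom{n-1}k-\binom y{a-1}\rceil$. At most one of these two numbers is actually rounded, so $|\ff|\ge m+e$. Now \eqref{eqlast} follows from Proposition~\ref{propdeg}(ii) or (iii), together with $(*)$ and Theorem~\ref{thmkk}.

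Inequality \eqref{eqlast} contradicts the strict lower bound on $|\bb|$. So some $i$ has $|\aaa(\bar i)|=|\ff(i)|<\binom x{k-1}$. Then $|\aaa(i)|=|\ff(\bar i)|>\binom{n-1}k-\binom y{a-1}$, and $(*)$ gives $|\bb(\bar i)|<\binom y{n-b-1}$. This is \eqref{eqconcl}.

Finally, let $u,v\ge2$ and $j\ne i$. Then
$$|\aaa(\bar j)|\ge|\aaa(i)|-\binom{n-2}{a-2}>\binom{n-2}{a-1}-\binom{n-3}{a-1}=\binom{n-3}{k-1}>|\aaa(\bar i)|.$$
The same computation applies to $\bb$.\qed

\section{Open problems}\label{secopen}

For diversity thresholds above $D(\sigma)$, Theorem~\ref{thmmain} still gives an upper bound on $|\bb|$, but it does not determine the maximum. After passing to complements, the question asks for the smallest shadow of a family with given size and minimum degree. It is thus related to the minimum degree version of the Kruskal--Katona problem, studied by F\"uredi and Zhao \cite{FZ}.

\begin{prb}
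Find the largest $|\bb|$ under the condition $\gamma(\aaa)\ge\gamma$ when $\gamma>D(\sigma)$, or when $|\aaa|$ is outside the range of Theorem~\ref{thmmain}.
\end{prb}

We have not described the cases of equality, and our results do not contain the structural theorem of \cite{HK}. It would be interesting to have a common generalization.

The last example in Section~\ref{secsharp} has $n_{r+2}=n+2$. For other cascades, the lower bound on $m$ in Theorem~\ref{thmcolex} may be stronger than necessary.

\begin{prb}
For given $t$ and $x$ with $k>r+1$, find all $m$ for which the conclusion of Theorem~\ref{thmcolex} holds.
\end{prb}

\begin{thebibliography}{99}

\bibitem{EW} J. Eckhoff and G. Wegner, \emph{\"Uber einen Satz von Kruskal}, Period. Math. Hungar. 6 (1975), 137--142.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

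\bibitem{Fra84} P. Frankl, \emph{A new short proof for the Kruskal--Katona theorem}, Discrete Math. 48 (1984), 327--329.

\bibitem{Fra87} P. Frankl, \emph{Erd\H os--Ko--Rado theorem with conditions on the maximal degree}, J. Combin. Theory Ser. A 46 (1987), 252--263.

\bibitem{FK} P. Frankl and A. Kupavskii, \emph{Diversity}, J. Combin. Theory Ser. A 182 (2021), 105468; arXiv:1811.01111.

\bibitem{FG} Z. F\"uredi and J. R. Griggs, \emph{Families of finite sets with minimum shadows}, Combinatorica 6 (1986), 355--363.

\bibitem{FZ} Z. F\"uredi and Y. Zhao, \emph{Shadows of $3$-uniform hypergraphs under a minimum degree condition}, SIAM J. Discrete Math. 36 (2022), 2523--2533.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, \emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 18 (1967), 369--384.

\bibitem{HK} Y. Huang and A. Kupavskii, \emph{Structure and properties of large cross-intersecting families}, arXiv:2606.20085.

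\bibitem{Ka} G. O. H. Katona, \emph{A theorem of finite sets}, in: Theory of Graphs (Proc. Colloq. Tihany, 1966), Akad\'emiai Kiad\'o, 1968, 187--207.

\bibitem{Kee} P. Keevash, \emph{Shadows and intersections: stability and new proofs}, Adv. Math. 218 (2008), 1685--1703.

\bibitem{KL} P. Keevash and E. Long, \emph{Stability for vertex isoperimetry in the cube}, arXiv:1807.09618.

\bibitem{Kr} J. B. Kruskal, \emph{The number of simplices in a complex}, in: Mathematical Optimization Techniques, Univ. of California Press, 1963, 251--278.

\bibitem{Kup} A. Kupavskii, \emph{Structure and properties of large intersecting families}, arXiv:1810.00920.

\bibitem{KZ} A. Kupavskii and D. Zakharov, \emph{Regular bipartite graphs and intersecting families}, J. Combin. Theory Ser. A 155 (2018), 180--189.

\bibitem{Lov} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979, Problem 13.31.

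\bibitem{Mors} M. M\"ors, \emph{A generalization of a theorem of Kruskal}, Graphs Combin. 1 (1985), 167--183.

\bibitem{SV} O. Serra and L. Vena, \emph{On the extremal families for the Kruskal--Katona theorem}, arXiv:2305.10152.

\bibitem{WL} J. Wen and B. Lv, \emph{A unified approach to cross-intersection problems with applications to Hilton--Milner type theorems and stability}, arXiv:2607.03315.

\end{thebibliography}
\end{document}
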